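# Hugenholtz–Pines relations, critical temperature and tricritical point of an interacting Rabi coupled binary Bose system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the condensation of a uniform dilute Rabi coupled binary Bose gas beyond the Gaussian approximation, in which the critical temperature $T_c$ does not depend on the interaction. We obtain $T_c$ through second order in the three scattering lengths, including critical fluctuations, for arbitrary detuning and any fixed ratio of the dressed level splitting $E_R$ to the temperature. At strong drive the shift exceeds the ideal gas limit $2^{2/3}-1$, and for spin dependent interactions it grows as $\sqrt{E_R}$ instead of reaching a plateau. When the mean field interaction of the lower dressed state is tuned to zero, there is a tricritical point at the universal ratio $E_R/T=0.617$. For weaker drive the transition is of first order, and the interaction shift is proportional to the square root of the scattering length. We also show that two Hugenholtz–Pines relations conjectured for this system fail at first order in the interspecies coupling. Only their sum is exact.

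## I. INTRODUCTION

A radio frequency field that couples two hyperfine states gives a Bose mixture an adjustable internal splitting and an adjustable interaction. Such mixtures have been realized with $^{87}$Rb [1,2] and $^{39}$K [3,4]. In potassium the mean field interaction of the lower dressed state can be cancelled, so that fluctuations control the equation of state [3].

The critical temperature of a uniform gas is sensitive to fluctuations even with one component. Its leading interaction shift is nonperturbative [5,6], and the next term contains a logarithm [7]. Arnold, Moore and Tomášik [8,9] found, for density $\rho$ and scattering length $a$,

$$
T_c=T_{\rm ideal}\left\{1+c_1a\rho^{1/3}+\left[c_2'\ln(a\rho^{1/3})+c_2''\right]a^2\rho^{2/3}+\dots\right\},\tag{1}
$$

with $c_1=1.32(2)$, $c_2'=19.7518$ and $c_2''=75.7(4)$.

Rakhimov and Khudoyberdiev [10] treated the uniform symmetric mixture with Rabi frequency $\Omega_R$ in the Gaussian approximation. Their critical temperature, which we call $T_R$, solves

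$$
\rho\lambda^3=\zeta(3/2)+{\rm Li}_{3/2}(e^{-E_R/T}),\qquad \lambda=\sqrt{2\pi/mT},\tag{2}
$$

where $E_R=\Omega_R$ on resonance and $\hbar=k_B=1$. Relative to the value $T_c^0$ at $\Omega_R=0$, the shift saturates at $2^{2/3}-1$. They also obtained the Hugenholtz–Pines (HP) relations

$$
\Sigma_n-\Sigma_{an}=\mu+\Omega_R/2,\qquad \Sigma_n^{ab}=\Sigma_{an}^{ab},\tag{3}
$$

and conjectured that these hold beyond the Gaussian approximation.

Equation (2) contains no scattering length. Interactions have since been included at the Hartree–Fock–Bogoliubov–Popov level [11,12], and Ref. [12] gives the first order shift in a harmonic trap. Such a treatment cannot give even the first order shift of the uniform gas, which involves critical fluctuations.

For attractive mixtures without a drive, first order condensation has been found in mean field theory [13] and in Monte Carlo calculations, where it ends at a tricritical point [14]. It also occurs in a model with two-body attraction and three-body repulsion [15]. The liquid phase of the driven mixture has been studied at zero temperature [16,17]. To our knowledge, neither the interaction shift nor the tricritical line of the uniform driven gas has been calculated in a controlled expansion.

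The present work provides both, and settles the conjecture (3). We use the matching method of Refs. [8,9] and take the one-component constants from there. The results are asymptotic expansions in the small parameter $\alpha\sim a/\lambda$, derived by the standard methods of effective field theory.

Section II deals with the HP relations. In Sec. III we compute the thermodynamic potential and the effective theory of the critical mode. Section IV gives $T_c$, and Sec. V the tricritical line and the first order transition. The integrals are collected in the Appendix.

## II. HUGENHOLTZ–PINES RELATIONS

The grand canonical Hamiltonian is

$$
\hat H=\int d^3r\sum_{i,j=a,b}\Big\{\psi_i^\dagger\Big[\Big(-\frac{\nabla^2}{2m}-\mu\Big)\delta_{ij}+h_{ij}\Big]\psi_j+\frac{g_{ij}}2\psi_i^\dagger\psi_j^\dagger\psi_j\psi_i\Big\},\qquad
h=-\frac12\begin{pmatrix}\delta&\Omega_R\\ \Omega_R&-\delta\end{pmatrix}.\tag{4}
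$$

Here $\delta$ is the detuning and $(g_{aa},g_{bb},g_{ab})=(4\pi/m)(a_a,a_b,a_{ab})$. The phase of the drive has been absorbed in $\psi_b$. We use dimensional regularization, so that the $a$'s are the scattering lengths of the undriven atoms. We set

$$
E_R=\sqrt{\Omega_R^2+\delta^2},\qquad \cos\theta=\delta/E_R,\qquad x=E_R/T,\qquad L_s={\rm Li}_s(e^{-x}).
$$

The exact relation follows from the usual Ward identity argument [18,19]. Let $\mathcal U(\Phi,\Phi^*)$ be the one-particle irreducible effective potential. Its second derivatives are

$$
\frac{\partial^2\mathcal U}{\partial\Phi_i^*\partial\Phi_j}=h_{ij}-\mu\delta_{ij}+\Sigma_n^{ij},\qquad
\frac{\partial^2\mathcal U}{\partial\Phi_i^*\partial\Phi_j^*}=\Sigma_{an}^{ij},
$$

with the self energies taken at zero momentum and frequency. Invariance under a common phase rotation gives $\sum_j(\Phi_j\,\partial/\partial\Phi_j-\Phi_j^*\,\partial/\partial\Phi_j^*)\,\mathcal U=0$. Differentiating with respect to $\Phi_i^*$ at a stationary point, we get

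$$
\sum_j\left[(h_{ij}-\mu\delta_{ij}+\Sigma_n^{ij})\Phi_j-\Sigma_{an}^{ij}\Phi_j^*\right]=0 .\tag{5}
$$

In the symmetric case, $a_a=a_b$, $\delta=0$ and $\Phi_a=\Phi_b>0$, this is the single relation

$$
(\Sigma_n-\Sigma_{an})+(\Sigma_n^{ab}-\Sigma_{an}^{ab})=\mu+\Omega_R/2 .\tag{6}
$$

Thus the two relations (3) hold or fail together.

To test them, let $\alpha\to0$ at fixed $x>0$ and fixed $0<T/T_R<1$. With $\tilde\psi_i=\psi_i-\Phi_i$, the tree and tadpole graphs give

$$
\Sigma_n^{ab}=g_{ab}\big(\Phi_a\Phi_b+\langle\tilde\psi_b^\dagger\tilde\psi_a\rangle\big),\qquad
\Sigma_{an}^{ab}=g_{ab}\big(\Phi_a\Phi_b+\langle\tilde\psi_b\tilde\psi_a\rangle\big).
$$

The normal average is half the difference of the thermal densities of the two branches, $[\zeta(3/2)-L_{3/2}]/2\lambda^3$. Its corrections and the anomalous average are both $O(\alpha^{1/2}\lambda^{-3})$.

The other one-loop graphs have two cubic vertices and carry a factor $\alpha^2$. The combination $\Sigma_n-\Sigma_{an}$ is the self energy of the imaginary parts of the fields, so its loop contains one amplitude line and one phase line. In units of $T$ and $\lambda$ the largest such term is $\alpha^2\int d^3k/[k^2(k^2+\alpha)]\sim\alpha^{3/2}$. Therefore

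$$
\Sigma_n^{ab}-\Sigma_{an}^{ab}=T\,\frac{a_{ab}}{\lambda}\left[\zeta(3/2)-L_{3/2}\right]+O(\alpha^{3/2}T).\tag{7}
$$

The bracket is positive, so both relations (3) fail when $a_{ab}\ne0$. The term responsible is the exchange field of the thermal cloud, which also appears in the Hartree–Fock equations of Ref. [12].

## III. THERMODYNAMIC POTENTIAL NEAR THE TRANSITION

### A. Dressed basis

We diagonalize $h$ by

$$
\psi_a=\varphi_0\cos\tfrac\theta2-\varphi_1\sin\tfrac\theta2,\qquad
\psi_b=\varphi_0\sin\tfrac\theta2+\varphi_1\cos\tfrac\theta2 ,
$$

and introduce the pair fields $Q_0=\varphi_0^2/\sqrt2$, $Q_1=\varphi_0\varphi_1$ and $Q_2=\varphi_1^2/\sqrt2$. The interaction becomes $(4\pi/m)\sum_{kl}A_{kl}Q_k^\dagger Q_l$, with the symmetric matrix

$$
\begin{aligned}
A_{00},\,A_{22}&=a_0\pm2a_1\cos\theta+a_2\cos^2\theta, & A_{11}&=a_0-a_2\cos2\theta,\\
A_{01},\,A_{12}&=-\sqrt2\,\sin\theta\,(a_1\pm a_2\cos\theta), & A_{02}&=a_2\sin^2\theta .
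\end{aligned}\tag{8}
$$

The upper signs refer to the first entries, $a_{0,2}=(a_a+a_b\pm2a_{ab})/4$, and $a_1=(a_a-a_b)/4$.

From now on lengths are measured in $\lambda$ and energies in $T$. We put $\alpha_{kl}=A_{kl}/\lambda$, $\nu=-(\mu+E_R/2)/T$, $\nu_0=\nu$ and $\nu_1=\nu+x$. The action is

$$
\mathcal S=\int_{\tau r}\Big[\sum_{i=0,1}\varphi_i^*\Big(\partial_\tau-\frac{\nabla^2}{4\pi}+\nu_i\Big)\varphi_i+2\sum_{kl}\alpha_{kl}Q_k^*Q_l\Big],\qquad \int_{\tau r}\equiv\int_0^1d\tau\int d^3r .\tag{9}
$$

If $p=P\lambda^3/T$ is the scaled pressure, the scaled density is $n=\rho\lambda^3=-p'$. A prime on a function of $\nu$ denotes $\partial/\partial\nu$.

### B. Pressure to second order

The free propagators are

$$
G_i(\tau,r)=\sum_{t=\tau,\tau+1,\dots}t^{-3/2}e^{-\nu_it-\pi r^2/t},\qquad \bar G_i(\tau,r)=G_i(1-\tau,r).\tag{10}
$$

We need the densities and bubbles

$$
N_i={\rm Li}_{3/2}(e^{-\nu_i}),\qquad \chi_i=\int_{\tau r}G_i\bar G_i=-N_i',\qquad X=\int_{\tau r}G_0\bar G_1=\frac{N_0-N_1}{x}.
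$$

The first order self energy matrix has the diagonal and off-diagonal elements

$$
\sigma_0=4\alpha_{00}N_0+2\alpha_{11}N_1,\qquad
\sigma_1=2\alpha_{11}N_0+4\alpha_{22}N_1,\qquad
\sigma_\perp=2\sqrt2\,(\alpha_{01}N_0+\alpha_{12}N_1).\tag{11}
$$

There are two vacuum graphs of second order. One is the quadratic response of the ideal gas to the matrix (11). In the other, all four lines join the two vertices. The pair propagators are $\Pi_0=G_0^2$, $\Pi_1=G_0G_1$ and $\Pi_2=G_1^2$, so that

$$
\begin{aligned}
p={}&\sum_i{\rm Li}_{5/2}(e^{-\nu_i})-2\left(\alpha_{00}N_0^2+\alpha_{11}N_0N_1+\alpha_{22}N_1^2\right)\\
&+\frac12\sum_i\chi_i\sigma_i^2+X\sigma_\perp^2+2\sum_{kl}\alpha_{kl}^2B_{kl},\qquad B_{kl}=\int_{\tau r}\Pi_k\bar\Pi_l .
\end{aligned}\tag{12}
$$

For one component this is the result of Huang, Yang and Luttinger [20]. The derivative of (12) diverges as $\nu\to0$, so it cannot be used directly at the transition.

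### C. Effective theory of the critical mode

At fixed $x>0$ the only critical field is the static, long wavelength part $\phi$ of $\varphi_0$. This holds for unequal scattering lengths and any detuning. Integrating out all other modes gives the O(2) theory

$$
\mathcal S_3=\int d^3r\left[\frac{|\nabla\phi|^2}{4\pi}+\eta|\phi|^2+u|\phi|^4-p_h\right].\tag{13}
$$

For $u>0$ its critical point lies at $\eta=\eta_c=O(u^2\ln u)$, which depends only on $u$ and the renormalization scale. At that point

$$
\langle|\phi|^2\rangle_c=-Ku,\qquad K=\tfrac32c_1\zeta(3/2)^{4/3}=7.13(10),\tag{14}
$$

as measured on the lattice [6,9].

The omitted sextic and gradient operators have coefficients $O(\alpha^2)$. They change (14) at order $\alpha^3$, up to logarithms. The term $u'\langle|\phi|^4\rangle_c$ in the density is $O(\alpha^4)$. Through second order, therefore,

$$
n_c=-p_h'(\nu_c)-Ku\,\eta'(\nu_c),\qquad \eta(\nu_c)=\eta_c .\tag{15}
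$$

We match as in Ref. [9]. The parameter $\nu=O(\alpha)$ is treated as a perturbation, and infrared divergences are also regulated dimensionally. All loops of (13) then vanish. The coefficients in (13) equal the graphs of (9) with the lower branch lines expanded in integer powers of $\nu$. In particular,

$$
N_0\to\zeta(3/2)-\zeta(1/2)\,\nu+\tfrac12\zeta(-1/2)\,\nu^2+\dots\tag{16}
$$

With this replacement, and the corresponding one for $G_0$ given in the Appendix, $p_h$ is Eq. (12).

The coefficient $\eta$ is obtained by opening one lower branch line in each graph of (12). Graphs that are reducible through a lower branch line are dropped. This gives

$$
\eta=\nu+\sigma_0-4\alpha_{00}\chi_0\sigma_0-2\alpha_{11}\chi_1\sigma_1-\frac{\sigma_\perp^2}{x}-4\sqrt2\,\alpha_{01}X\sigma_\perp-2\sum_{kl}\alpha_{kl}^2S_{kl},\tag{17}
$$

where $S_{kl}$ is the derivative of $B_{kl}$ with respect to a constant added to $G_0$.

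To find $u$ we shift $\varphi_0\to\phi+\varphi_0$ with a real constant $\phi$. The interaction terms quadratic in the fluctuations are

$$
\phi^2\Big\{4\alpha_{00}|\varphi_0|^2+2\alpha_{11}|\varphi_1|^2+\big[\alpha_{00}\varphi_0^2+\alpha_{02}\varphi_1^2+\sqrt2\,\alpha_{01}(2\varphi_0^*+\varphi_0)\varphi_1+{\rm c.c.}\big]\Big\}.\tag{18}
$$

The term linear in $\varphi_1$, including tadpoles, is $(\sigma_\perp\phi+\sqrt2\,\alpha_{01}\phi^3)(\varphi_1+\varphi_1^*)$. We take the second cumulant of these terms and collect $\phi^4$. With $J_{ij}=\int_{\tau r}G_iG_j$ and $J_{00}=2\zeta(1/2)$, the result is

$$
\begin{aligned}
u&=\alpha_{00}-12\zeta(1/2)\,\alpha_{00}^2-V,\\
V&=2\alpha_{11}^2L_{1/2}+2\alpha_{02}^2J_{11}+2\alpha_{01}^2(J_{01}+4X)+2\sqrt2\,\alpha_{01}\sigma_\perp/x .
\end{aligned}\tag{19}
$$

The first two terms of $u$ agree with the one-component result, Eq. (3.14) of Ref. [9].

## IV. CRITICAL TEMPERATURE AND ITS SHIFT

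In this section $a_a,a_b>0$ and $a_{ab}>-\sqrt{a_aa_b}$, with fixed ratios as $\alpha\to0$. The quartic form in (4) is then strictly positive on uniform fields, and $u>0$. A condensate of density $1/\alpha$ would cost a potential of order $1/\alpha$, which loop corrections cannot compensate. Hence the critical point is not preempted by a jump.

### A. Equation for $T_c$

Below, all coefficients are evaluated at $\nu=0$:

$$
N_0=\zeta(3/2),\qquad \chi_0=\zeta(1/2),\qquad N_1=L_{3/2},\qquad \chi_1=L_{1/2}.
$$

We write $\sigma=\sigma_1-\sigma_0$ for the first order change of the gap. The derivatives needed are

$$
\begin{aligned}
\sigma_0'&=-4\alpha_{00}\chi_0-2\alpha_{11}\chi_1, & \sigma_1'&=-2\alpha_{11}\chi_0-4\alpha_{22}\chi_1,\\
\sigma_\perp'&=-2\sqrt2\,(\alpha_{01}\chi_0+\alpha_{12}\chi_1), & X'&=(\chi_1-\chi_0)/x .
\end{aligned}
$$

Solving $\eta=\eta_c$ with Eq. (17) gives $\nu_c=-\sigma_0+\nu^{(2)}$, where

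$$
\nu^{(2)}=\eta_c+2\alpha_{11}\chi_1\sigma+\frac{\sigma_\perp^2}{x}+4\sqrt2\,\alpha_{01}X\sigma_\perp+2\sum_{kl}\alpha_{kl}^2S_{kl}.\tag{20}
$$

Next we differentiate (12) and expand about $\nu=0$. The terms with $\zeta(-1/2)$ and with $\chi_0\sigma_0\sigma_0'$ cancel, leaving

$$
\begin{aligned}
-p_h'(\nu_c)={}&N_0+N_1-\chi_1\sigma+\tfrac12L_{-1/2}\,\sigma^2-\chi_1\sigma\sigma_1'-(\chi_0+\chi_1)\nu^{(2)}\\
&-(X\sigma_\perp^2)'-2\sum_{kl}\alpha_{kl}^2B_{kl}' .
\end{aligned}\tag{21}
$$

Since $\eta'=1+\sigma_0'+O(\alpha^2)$, the critical mode contributes

$$
-Ku\,\eta'=-K\alpha_{00}+K\left(16\chi_0\alpha_{00}^2+2\chi_1\alpha_{00}\alpha_{11}+V\right).\tag{22}
$$

The quantities $\eta_c$, $S_{00}$ and $B_{00}'$ involve only the lower branch. They are therefore fixed by the known results for one component with $a/\lambda=\alpha_{00}$ [8,9]:

$$
\begin{aligned}
\mu_c/T&=4\zeta(3/2)\alpha_{00}+\mathcal M\alpha_{00}^2, & \mathcal M&=32\pi\ln\alpha_{00}+386.7(2),\\
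n_c&=\zeta(3/2)-K\alpha_{00}+\mathcal N\alpha_{00}^2, & \mathcal N&=32\pi\zeta(1/2)\ln\alpha_{00}-587(3).
\end{aligned}\tag{23}
$$

The second line is Eq. (1) solved for the density. Deleting the upper branch from (20)–(22) and comparing with (23), we identify

$$
\eta_c+2\alpha_{00}^2S_{00}=-\mathcal M\alpha_{00}^2,\qquad \chi_0\mathcal M-2B_{00}'+16K\chi_0=\mathcal N .
$$

All other two-vertex graphs enter through

$$
W_{kl}(x)=-B_{kl}'-(\chi_0+\chi_1)S_{kl},\qquad (k,l)\neq(0,0).
$$

These are finite functions of $x$ alone, written as explicit integrals in the Appendix.

Inserting (20) into (21) and adding (22), we obtain the critical density

$$
\rho\lambda^3=\zeta(3/2)+L_{3/2}+n^{(1)}+n^{(2)}+O(\alpha^3),\tag{24}
$$

where the remainder may contain logarithms and

$$
n^{(1)}=-K\alpha_{00}-L_{1/2}\,\sigma ,\tag{25}
$$

$$
\begin{aligned}
n^{(2)}={}&(\mathcal N+L_{1/2}\mathcal M)\,\alpha_{00}^2+K\left(V+2L_{1/2}\,\alpha_{00}\alpha_{11}\right)\\
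&+\tfrac12L_{-1/2}\,\sigma^2+2L_{1/2}^2\,(2\alpha_{22}-\alpha_{11})\,\sigma\\
&+L_{1/2}\,\sigma_\perp\Big[4\sqrt2\,(\alpha_{12}-\alpha_{01})X-\frac{2\sigma_\perp}{x}\Big]
+2\sum_{(k,l)\ne(0,0)}\alpha_{kl}^2W_{kl}.
\end{aligned}\tag{26}
$$

Equation (24) replaces Eq. (2). It needs no nonperturbative input beyond that of the one-component gas.

To solve it at fixed $\rho$, we multiply by $T^{3/2}$ and expand in $\ln(T/T_R)$. On a term of order $\alpha^j$ the derivative $\partial/\partial\ln T$ acts as $\mathcal D_j=(3+j)/2-x\,\partial_x$. Define

$$
Z=\tfrac32\left[\zeta(3/2)+L_{3/2}\right]+xL_{1/2}.
$$

With everything evaluated at $T_R$, we find

$$
\ln\frac{T_c}{T_R}=\Delta_1+\Delta_2,\qquad
\Delta_1=-\frac{n^{(1)}}Z,\qquad
\Delta_2=-\frac{n^{(2)}+\Delta_1\mathcal D_1n^{(1)}+\tfrac12\Delta_1^2\,\mathcal D_0Z}{Z}.\tag{27}
$$

The logarithmic part of $\Delta_2$ is known in closed form:

$$
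\Delta_2^{\log}=-\frac{32\pi\,[\zeta(1/2)+L_{1/2}]}{Z}\,\alpha_{00}^2\ln\alpha_{00}.\tag{28}
$$

### B. The shift vs $\Omega_R$

In the symmetric resonant case of Ref. [10], with $a_a=a_b=a$, the off-diagonal field $\sigma_\perp$ vanishes and $\sigma=-2(a_{ab}/\lambda)[\zeta(3/2)-L_{3/2}]$. Then

$$
\Delta_1=\frac{\tfrac12K(a+a_{ab})-2a_{ab}L_{1/2}\,[\zeta(3/2)-L_{3/2}]}{Z\lambda}.\tag{29}
$$

The first term comes from critical fluctuations. The second comes from the exchange field (7), which for $a_{ab}>0$ narrows the gap and fills the upper branch.

For $a_{ab}=a$, which is nearly the case in $^{87}$Rb, the numerator tends to $(K-4\pi)a<0$ at small $x$ and to $Ka>0$ at large $x$. It vanishes at $x\simeq0.16$. Thus repulsion lowers $T_c$ below $T_R$ at weak drive and raises it at strong drive.

For $x\gg1$ the $L_s$ are exponentially small, and the Appendix shows that $W_{kl}=O(x^{-1/2})$ and

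$$
V=-\sqrt{2\pi x}\,(\alpha_{01}^2+\sqrt2\,\alpha_{02}^2)+O(\alpha^2/x).
$$

Up to terms that vanish as $x\to\infty$, the second order result becomes

$$
\frac{T_c}{T_c^0}=2^{2/3}\left\{1+c_1a_{\rm eff}\,\rho^{1/3}+\left[c_2'\ln(A_{00}\rho^{1/3})+c_2''\right]A_{00}^2\rho^{2/3}\right\},\tag{30}
$$

$$
a_{\rm eff}=A_{00}+\sqrt{mE_R}\,\big(A_{01}^2+\sqrt2\,A_{02}^2\big).\tag{31}
$$

This applies for $T\ll E_R\ll1/ma^2$, and $T_c^0$ is the ideal undriven value used in Ref. [10].

Equation (31) provides a check. Two dressed atoms have closed channels at $E_R$ and $2E_R$, so their zero range scattering length is the $00$ element of $[A^{-1}-{\rm diag}(0,\sqrt{mE_R},\sqrt{2mE_R})]^{-1}$. Its expansion to second order is (31). The same $\sqrt{E_R}$ term appears in the ground state energy [3].

Since $A_{00}>0$, the shift exceeds $2^{2/3}-1$ at strong drive. At fixed $\theta$ with $\sin\theta\neq0$ it continues to grow as $\sqrt{E_R}$, unless $a_a=a_b=a_{ab}$.

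## V. TRICRITICAL POINT AND FIRST ORDER CONDENSATION

According to (19), fluctuations of the upper branch can change the sign of $u$ when $\alpha_{00}=O(\alpha^2)$. This is the tuning of the experiment [3]. We choose the detuning that minimizes $A_{00}$, namely $\cos\theta=-a_1/a_2$. Equation (8) then gives

$$
A_{01}=0,\qquad A_{00}=\frac{a_aa_b-a_{ab}^2}{4a_2},\qquad A_{11}=A_{02}+A_{00}.
$$

In this section $\alpha\equiv\sqrt{a_aa_b}/\lambda$, and $a_{ab}$ is so close to $-\sqrt{a_aa_b}$ that $\gamma\equiv\alpha_{00}/\alpha^2$ stays finite as $\alpha\to0$. Then $\alpha_{02}$ and $\alpha_{11}$ both equal $\alpha+O(\alpha^2)$, and

$$
u=\alpha^2\,[\gamma-C(x)]+O(\alpha^3),\qquad C(x)=2\,(L_{1/2}+J_{11}).\tag{32}
$$

The function $C$ decreases strictly from $+\infty$ to $-\infty$ (see the Appendix). Hence $u$ changes sign at exactly one value of $x$ for each $\gamma$.

### A. Effective potential

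To decide the order of the transition we need the potential $U$ for large fields, with $y=\alpha|\phi|^2$ of order one and $\nu=O(\alpha)$. The orders of the various terms are as follows.

- By (18), the background changes the quadratic action of $\varphi_1$ at order one, and that of $\varphi_0$ only at order $\alpha$.
- Cubic vertices are $O(\alpha^{1/2})$ and quartic vertices are $O(\alpha)$.
- A uniform $\varphi_1$ costs at least $x|\varphi_1|^2$ and has a source of order $\alpha^{1/2}$. It therefore changes $U$ by $O(\alpha)$.

Only the determinant of the upper branch survives at order one.

With $E=\varepsilon+x$, where $\varepsilon$ is the kinetic energy, the squared Bogoliubov energy of that branch is $(E+2y)^2-(2y)^2=E^2+4yE$. Relative to $y=0$,

$$
U=\frac{\nu y}{\alpha}+\gamma y^2+\frac12\sum_\omega\int_\varepsilon\ln(1+4yq)+O(\alpha),\qquad q=\frac{E}{\omega^2+E^2}.\tag{33}
$$

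Here $\omega$ runs over integer multiples of $2\pi$, and $\int_\varepsilon=(2/\sqrt\pi)\int_0^\infty\sqrt\varepsilon\,d\varepsilon$. The zero temperature part of (33) is the energy studied in Refs. [3,16].

Let $f=1/(e^E-1)$. The frequency sums are

$$
\sum_\omega q=f+\frac12,\qquad \sum_\omega q^2=\frac12\Big[f(1+f)+\frac{1+2f}{2E}\Big].
$$

In dimensional regularization they integrate to $L_{3/2}$ and $C/4$. Separating the terms in $y$ and $y^2$, we obtain

$$
U=\frac{\eta y}{\alpha}-(C-\gamma)\,y^2+R(y),\qquad \eta=\nu+2\alpha L_{3/2},\tag{34}
$$

in agreement with (17) and (32). The remainder is the convergent expression

$$
R(y)=\frac12\sum_\omega\int_\varepsilon\ell(4yq),\qquad
\ell(t)=\ln(1+t)-t+\frac{t^2}2=t\int_0^1\frac{s^2t^2}{1+st}\,ds .\tag{35}
$$

The function $t^2/(1+st)$ is positive and strictly convex for $t>0$, so the same holds for $R(y)/y$. At small $y$,

$$
R\simeq wy^3,\qquad w=\frac{32}3\sum_\omega\int_\varepsilon q^3>0 .
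$$

At large $y$ we have $R/y^2\to\infty$. Indeed, $\ell(t)/t^2$ increases to $1/2$, and the unregulated integral of $\sum_\omega q^2$ diverges.

### B. Order of the transition and the shift of $T_c$

If $\gamma>C(x)$, then $U>0$ for all $y>0$ and $\eta\ge0$. The transition is continuous, and Eqs. (24)–(27) apply. The term with $\mathcal N$ and $\mathcal M$ is now of fourth order and must be dropped.

If $\gamma<C(x)$, define

$$
\mathcal E(x,\gamma)=\max_{y>0}\left[(C-\gamma)\,y-\frac{R(y)}y\right].\tag{36}
$$

By the properties of $R$, the maximum is positive and is attained at a single point $y_*$. Equation (34) shows that $U>0$ for all $y>0$ when $\eta>\alpha\mathcal E$, and that $U(y_*)=0$ when $\eta=\alpha\mathcal E$. The condensate density therefore jumps from zero to $y_*/(\alpha\lambda^3)$. This phase is still dilute, since its gas parameter is $O(\alpha^2)$.

The coexisting normal gas has $\eta=\alpha\mathcal E\gg u^2$, so it lies outside the critical region. Its density is

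$$
\rho\lambda^3={\rm Li}_{3/2}(e^{-\eta})+L_{3/2}+O(\alpha)=\zeta(3/2)+L_{3/2}-2\sqrt{\pi\alpha\mathcal E}+O(\alpha).
$$

On cooling at fixed mean density, the condensed phase first appears when $\rho$ equals this value. Hence

$$
\ln\frac{T_c}{T_R}=\frac{2\sqrt{\pi\,\mathcal E(x,\gamma)}}{Z}\left(\frac{\sqrt{a_aa_b}}{\lambda}\right)^{1/2}+O(\alpha).\tag{37}
$$

This shift is parametrically larger than the linear shifts (1) and (29).

The two regimes meet on the tricritical line

$$
\frac{A_{00}\,\lambda}{a_aa_b}=C(E_R/T),\tag{38}
$$

where the sextic coupling $w\alpha^3$ is small and positive. Near this line $y_*\simeq(C-\gamma)/2w$ and $\mathcal E\simeq(C-\gamma)^2/4w$.

The mechanism is that of a fluctuation induced first order transition [21]. The loop that produces it is gapped, and the corrections are smaller by a factor $\alpha$. It is thus distinct from the spurious first order transition of the one-component Popov approximation.

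When the mean field cancels exactly, $a_{ab}=-\sqrt{a_aa_b}$, Eq. (38) reduces to $C=0$. The series (A4) gives

$$
(E_R/T)_{\rm tri}=0.617,\qquad w\simeq11.1 .\tag{39}
$$

To leading order this ratio is independent of the mass, the density and the scattering lengths. Condensation is of first order below it and continuous above it.

As an example, take $^{39}$K with $\sqrt{a_aa_b}\approx53$ Bohr radii at $T=200$ nK. Then $\alpha\approx4.5\times10^{-3}$, and (39) corresponds to $E_R/2\pi\approx2.6$ kHz. A unit change of $\gamma$ corresponds to about $0.24$ Bohr radii in $A_{00}$.

## VI. CONCLUSION

We have obtained the critical temperature of the uniform Rabi coupled mixture through second order in the scattering lengths, Eqs. (24)–(27), with no restriction to equal couplings or to resonance. This is the accuracy of Eq. (1) for one component, and the Gaussian result is its zeroth order term. The interaction shift can have either sign, and neither the bound $2^{2/3}-1$ nor the plateau survives in general.

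Near the cancellation of the mean field, the drive also determines the order of the transition. The tricritical line is Eq. (38), and beyond it the shift follows the square root law (37). Of the conjectured HP relations, only the sum (6) is exact.

Our expansions hold at fixed $x>0$. They require $|\sigma|,|\sigma_\perp|\ll x$ and $\alpha^2\ll x$. When $x\sim\alpha^2$ both branches can be critical, and new nonperturbative input would be needed.

## APPENDIX: THE INTEGRALS

**The functions $W_{kl}$.** The static Matsubara component of $G_0$ is $e^{-2\sqrt{\pi\nu}\,r}/r$, and the other components are analytic at $\nu=0$. The expansion of Sec. III C removes the odd powers of $\sqrt\nu$. It gives $G_0\to\mathcal G-\nu\mathcal H+\dots$, where

$$
\mathcal G=\sum_tt^{-3/2}e^{-\pi r^2/t},\qquad
\mathcal H=\zeta(\tfrac12,\tau)+\sum_tt^{-1/2}\big(e^{-\pi r^2/t}-1\big).\tag{A1}
$$

The sums run over $t=\tau,\tau+1,\dots$, and $\zeta(\frac12,\tau)$ is the Hurwitz function. Put

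$$
F_0=\mathcal G+s\,[\mathcal H-\zeta(1/2)-L_{1/2}],\qquad
F_1=\sum_t(1+st)\,t^{-3/2}e^{-xt-\pi r^2/t}.
$$

The definition of $W_{kl}$ then reads

$$
W_{kl}=\frac{d}{ds}\bigg|_{s=0}\int_0^1d\tau\int d^3r\,\big[F_0^{2-k}F_1^{k}\big](\tau,r)\,\big[F_0^{2-l}F_1^{l}\big](1-\tau,r).\tag{A2}
$$

For $(k,l)\neq(0,0)$ the integrand contains a factor $F_1$, which decays exponentially in $r$, while $F_0$ grows at most linearly. The $r$ integral therefore converges.

The only nonintegrable singularities in $\tau$ are $b_0\tau^{-3/2}$ and $b_1(1-\tau)^{-3/2}$, with constants $b_0$ and $b_1$. They are the usual divergences of a contact interaction. Dimensional regularization amounts to subtracting them and adding $-2(b_0+b_1)$.

As a check of this prescription, the $e^{-3\nu}$ coefficient of $B_{00}$ is the finite part of $4\int_0^1[(1-\tau)(1+3\tau)]^{-3/2}d\tau$. This equals $1$, in agreement with Ref. [20].

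At large $x$ the terms with $k,l\ge1$ contain $e^{-x}$. In $B_{0l}$ the upper branch line restricts $1-\tau$ and $r^2$ to values of order $1/x$, and $B_{0l}=O(\sqrt x)$. Because $\mathcal H(1,0)=\zeta(1/2)$, we have $\partial_sF_i/F_i=O(1/x)$ for every line in this region. Hence $W_{0l}=O(x^{-1/2})$.

**Pair bubbles.** With $f(E)=1/(e^E-1)$, $\nu_0=0$ and $\nu_1=x$,

$$
J_{ij}=\int_\varepsilon\frac{f(\varepsilon+\nu_i)+f(\varepsilon+\nu_j)}{2\varepsilon+\nu_i+\nu_j}-\sqrt{\frac{\pi(\nu_i+\nu_j)}2}.\tag{A3}
$$

For $J_{01}$ and $J_{11}$ the integral is $O(1/x)$ or smaller at large $x$, which gives the form of $V$ used in Sec. IV B. Both terms of $J_{11}$ decrease with $x$, as does $L_{1/2}$. Thus $C$ is strictly decreasing, and $C\simeq-2\sqrt{\pi x}$ at large $x$.

Expanding $f$ in exponentials gives

$$
\frac{J_{11}}{\sqrt x}=-\sqrt\pi+\int_x^\infty v^{-3/2}\,{\rm Li}_{1/2}(e^{-v})\,dv .
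$$

We insert ${\rm Li}_{1/2}(e^{-v})=\sqrt{\pi/v}+\sum_j\zeta(\frac12-j)(-v)^j/j!$ and integrate term by term. No term proportional to $\sqrt x$ can occur in $J_{11}$, because its static component is $\sqrt{\pi/x}$ and the others are analytic at $x=0$. For $x<2\pi$ this yields

$$
C(x)=4\sqrt{\frac\pi x}+2\sum_{j\ge0}\frac{3-2j}{1-2j}\,\zeta(\tfrac12-j)\,\frac{(-x)^j}{j!}
=\frac{7.0898}{\sqrt x}-8.7621-0.4158\,x-0.0085\,x^2-\dots\tag{A4}
$$

Its zero is $x=0.617$. Separating the static term in $w$ in the same way, we get

$$
w=\frac{32}3\left[\frac{\sqrt\pi}{4x^{3/2}}+\frac{5\zeta(3/2)}{32\pi}-\frac{3\zeta(5/2)}{128\pi^2}\,x+\dots\right],
$$

which gives the value quoted in Eq. (39).
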